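\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\R{\mathbb R}

\title{How little does it take to compute the operator norm?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritz, Netzer and Thom proved that the universal $C^*$-norm on the group ring of a finitely presented residually finite-dimensional group is computable. We give a short and elementary proof. Upper bounds are read off at the vertices of rational polytopes, and lower bounds are certified by division of polynomials in one variable. The argument needs no Positivstellensatz, semidefinite programming, continuous logic or quantifier elimination.
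\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about approximating operator norms on group rings by an algorithm. We begin by fixing notation. Throughout, $\Gamma=\langle A\mid R\rangle$ is a group with a finite generating set $A$ and a set of relators $R$ in the free group $F_A$. A bar denotes the quotient map $F_A\to\Gamma$ and its linear extension to group rings. These rings carry the involution $(\sum_g b_g g)^*=\sum_g \overline{b_g}\,g^{-1}$. For $a\in\Z\Gamma$ we put
$$
\|a\|_u:=\sup_{\pi}\|\pi(a)\|,\qquad \|a\|_f:=\sup_{\dim\pi<\infty}\|\pi(a)\|,
$$
where $\pi$ runs through the unitary representations of $\Gamma$. Thus $\|.\|_u$ is the norm of the universal group $C^*$-algebra. The group is \emph{residually finite-dimensional} (RFD) if its finite-dimensional representations are Fell dense in the unitary dual; this is spelled out in Section~\ref{secuniv}.

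\begin{definition}[\cite{FNT}]\label{comp}
A function $N\colon\Z\Gamma\to\R$ is \emph{computable} if some algorithm, given $a\in\Z F_A$, lists rational numbers $p_1\le p_2\le\cdots$ and $q_1\ge q_2\ge\cdots$ such that both sequences converge to $N(\bar a)$.
\end{definition}

Our aim is a simple proof of the main result of \cite{FNT}.

\begin{theorem}[Fritz--Netzer--Thom]\label{main}
If $\Gamma=\langle A\mid R\rangle$ is finitely presented and RFD, then $\|.\|_u$ is a computable function on $\Z\Gamma$, and the word problem of $\Gamma$ is decidable.
\end{theorem}

The plan of proof comes from \cite{FNT}, where it is modelled on the McKinsey--Mostowski solution of the word problem for finitely presented residually finite groups \cite{McK,Mos}. For every finitely presented group, one approximates $\|.\|_u$ from above and $\|.\|_f$ from below. Property RFD makes the two limits equal.

We know of two earlier ways to carry out this plan. In \cite{FNT}, the upper bounds rest on a strict Positivstellensatz, whose proof combines an interior point theorem \cite{Cim}, the Riesz extension theorem and the GNS construction. The bounds are then evaluated by semidefinite programming. Fox \cite[Theorems 3.3 and 3.5]{Fox}, who treats finitely presented $C^*$-algebras in general, replaces this step by a search through formal proofs. That relies on the axiomatization of $C^*$-algebras in continuous logic and on the completeness theorem of Ben Yaacov and Pedersen \cite{BP}. Both papers obtain their lower bounds from Tarski's quantifier elimination for real closed fields \cite{Tar}.

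Two observations make these tools unnecessary.
\begin{enumerate}
\item Positivity of a functional $\varphi$ is a countable list of \emph{linear} inequalities $\varphi(b^*b)\ge0$ with integer coefficients. If we impose them one at a time, each stage is a rational polytope, and compactness gives convergence. Sums of squares never have to be found.
\item We need not \emph{decide} whether a representation of given dimension and large norm exists. It is enough to recognize one when it does. This is a question about polynomial \emph{equations} over $\R$, and the primitive element theorem provides a finite certificate of solvability.
\end{enumerate}
Each observation becomes one short lemma, proved in full below. The resulting algorithm performs only exact arithmetic with rational numbers.

The ingredients have a history. Our polytopes are a polyhedral version of the moment relaxations of Pironio, Navascu\'es and Ac\'in \cite{PNA}, which appear in \cite{FNT} as the dual programs. Convergence by compactness and GNS is their argument as well. Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} use polytopes in a similar way for invariant random subgroups. Lemma~\ref{real} is an easy case of the specialization method of Artin and Lang \cite{Art,Lan}, and its certificates resemble the univariate representations of computer algebra \cite{Rou}. The contribution here is to show that these elementary devices prove the whole theorem.

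\vspace{0.2cm}

Section~\ref{secuniv} contains the complete proof of Theorem~\ref{main}. Section~\ref{secreg} recovers the companion result of \cite{FNT} for amenable groups, and Section~\ref{secend} comments on groups that are not RFD.

\section{Two-sided bounds for the universal norm}\label{secuniv}

We start with the upper bounds. Let $c_1,c_2,\dots\in\Z F_A$ be an effective list of all the elements
$$
b^*b\quad(b\in\Z F_A)\qquad\text{and}\qquad \pm(grh-gh)\quad(g,h\in F_A,\ r\in R).
$$
We extend functions $\varphi\colon F_A\to\R$ linearly to $\R F_A$ and set
$$
K_n:=\left\{\varphi\in[-1,1]^{F_A}\;\middle|\;\varphi(c_1)\ge0,\dots,\varphi(c_n)\ge0\right\}.
$$
These sets contain $0$, decrease with $n$, and are compact in the product topology.

\begin{lemma}\label{upper}
For $a\in\Z F_A$, the numbers $\beta_n:=\max\{\varphi(a^*a)\mid\varphi\in K_n\}$ decrease to $\|\bar a\|_u^2$.
\end{lemma}

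\begin{proof}
Put $\beta:=\inf_n\beta_n$. Given a unitary representation $\pi$ of $\Gamma$ and a unit vector $\xi$, the function $\varphi(g):=\operatorname{Re}\langle\pi(\bar g)\xi,\xi\rangle$ satisfies $\varphi(b^*b)=\|\pi(\bar b)\xi\|^2$ for all $b\in\Z F_A$ and lies in every $K_n$. Hence $\beta\ge\|\bar a\|_u^2$.

Conversely, the compact sets $\{\varphi\in K_n\mid\varphi(a^*a)\ge\beta\}$ are non-empty and nested, so they have a common point $\varphi$. We apply the GNS construction to it. As $\varphi(grh)=\varphi(gh)$ for all $g,h\in F_A$ and $r\in R$, the function $\varphi$ descends to $\Gamma$. The quadratic form $b\mapsto\varphi(b^*b)$ is non-negative on $\Z\Gamma$, hence on $\Q\Gamma$ by scaling and on $\R\Gamma$ by continuity in the coefficients. It is invariant under left multiplication by $\Gamma$. Dividing $\R\Gamma$ by the null space, completing and complexifying gives a unitary representation $\pi$ of $\Gamma$. The class $\xi$ of $1$ satisfies $\|\xi\|^2=\varphi(1)\le1$, and therefore
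$$
\beta\le\varphi(a^*a)=\|\pi(\bar a)\xi\|^2\le\|\bar a\|_u^2.\qedhere
$$
\end{proof}

\begin{corollary}\label{corup}
If $R$ is finite, or just recursively enumerable, then from $a\in\Z F_A$ one can compute rational numbers $q_n\searrow\|\bar a\|_u$.
\end{corollary}

\begin{proof}
The definition of $\beta_n$ involves only the finitely many coordinates of $\varphi$ in the supports of $a^*a,c_1,\dots,c_n$. So $\beta_n$ is the maximum of an integer linear form on a non-empty bounded polytope with known integer inequalities. We find it exactly by listing the vertices with Gaussian elimination. Let $q_n$ be the least non-negative element of $2^{-n}\Z$ with $q_n^2\ge\beta_n$.
\end{proof}

For the lower bounds we need a certificate that a system of equations has a real solution.

\begin{lemma}\label{real}
Polynomials $f_1,\dots,f_k\in\Q[X_1,\dots,X_m]$ have a common zero in $\R^m$ if and only if there are $P,Q_1,\dots,Q_m\in\Q[t]$ and $t_0,t_1\in\Q$ such that
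\begin{equation}\label{cert}
P(t_0)P(t_1)<0\quad\text{and}\quad P\text{ divides }f_i(Q_1,\dots,Q_m)\text{ for all }i.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{cert} holds, then $P$ has a real root $\theta$, and $(Q_1(\theta),\dots,Q_m(\theta))$ is a common zero.

Now let $x\in\R^m$ be a common zero. Choose a transcendence basis $y\in\R^l$, $l\ge0$, of the field $\Q(x)$, and a primitive element $\theta$ of $\Q(x)$ over $\Q(y)$. Let $P\in\Q(y)[t]$ be the minimal polynomial of $\theta$, and write $x_j=Q_j(\theta)$ with $Q_j\in\Q(y)[t]$. Since $\theta$ is a simple real root of $P$, and also a root of each $f_i(Q_1,\dots,Q_m)$, there are $t_0,t_1\in\Q$ and $H_i\in\Q(y)[t]$ with
$$
P(t_0)P(t_1)<0\qquad\text{and}\qquad f_i(Q_1,\dots,Q_m)=PH_i .
$$
The coefficients of $P$, the $Q_j$ and the $H_i$ are finitely many rational functions of $y$. Replace $y$ by a point of $\Q^l$ so close to it that no denominator vanishes and the strict inequality persists. The equations persist as well: since $y$ is algebraically independent, they are identities of rational functions. This gives \eqref{cert}.
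\end{proof}

\begin{corollary}\label{corlow}
If $R$ is finite, then from $a\in\Z F_A$ one can compute rational numbers $p_n\nearrow\|\bar a\|_f$.
\end{corollary}

\begin{proof}
For an integer $d\ge1$ and a rational number $\mu\ge0$, consider the following finite system of polynomial equations over $\Q$, in unknown real $d\times d$ matrices $U=(U_s)_{s\in A}$ and a vector $\xi\in\R^d$:
\begin{equation}\label{sys}
U_s^TU_s=1\ \ (s\in A),\quad r(U)=1\ \ (r\in R),\quad \|a(U)\xi\|^2-\mu^2\|\xi\|^2=1.
\end{equation}
Here $s^{-1}$ is evaluated as $U_s^T$. A solution is a representation $\Gamma\to O(d)\subset U(d)$ in which $\bar a$ has norm greater than $\mu$. Conversely, any finite-dimensional unitary representation in which $\bar a$ has norm greater than $\mu$ yields a solution: regard its space as a real one and scale a suitable vector. So \eqref{sys} is solvable for some $d$ exactly when $\mu<\|\bar a\|_f$.

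List all tuples $(d,\mu,P,(Q_j)_j,t_0,t_1)$, with one $Q_j$ for each real unknown in \eqref{sys}, and accept a tuple if it satisfies \eqref{cert} for this system. The test is a sign check and finitely many polynomial divisions. By Lemma~\ref{real}, the values of $\mu$ in accepted tuples are exactly the rational numbers in $[0,\|\bar a\|_f)$. Let $p_n$ be the largest value accepted among the first $n$ tuples, or $0$ if there is none.
\end{proof}

It remains to bring in the hypothesis on $\Gamma$. In terms of matrix coefficients \cite[Appendix F]{BHV}, property RFD says the following. For every irreducible unitary representation $\pi$ and every vector $\xi$, the function $g\mapsto\langle\pi(g)\xi,\xi\rangle$ is a pointwise limit of functions $g\mapsto\langle\sigma_i(g)\eta_i,\eta_i\rangle$ with $\sigma_i$ finite-dimensional and unitary. (Finite sums of such functions have the same form, by taking direct sums.)

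\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\Z\Gamma$, and let $\pi,\xi,\sigma_i,\eta_i$ be as above. Evaluating at $a^*a$ and at $1$ gives
$$
\|\pi(a)\xi\|^2=\lim_i\|\sigma_i(a)\eta_i\|^2\le\|a\|_f^2\,\lim_i\|\eta_i\|^2=\|a\|_f^2\,\|\xi\|^2.
$$
The norm of an element of a $C^*$-algebra is the supremum of its norms in irreducible representations \cite[2.7.3]{Dix}, so $\|a\|_u=\|a\|_f$. Corollaries~\ref{corup} and~\ref{corlow} now supply the two sequences of Definition~\ref{comp}.

As noted in \cite[Remark 1.2]{FNT}, this also solves the word problem. For $w\in F_A$, the number $\|\bar w-1\|_u$ is $0$ if $\bar w$ is trivial. Otherwise it is at least $\sqrt2$, as one sees by applying $\bar w-1$ to $\delta_e\in\ell^2\Gamma$. So we run the algorithm on $w-1$ until $q_n<1$ or $p_n>0$.
\end{proof}

\section{The left regular representation of an amenable group}\label{secreg}

The same polytopes serve for the norm $\|.\|_\lambda$ in the left regular representation of an amenable group. The next statement is \cite[Theorem 1.3]{FNT} for finitely presented groups; Fox \cite{Fox} removed that restriction.

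\begin{theorem}
Let $\Gamma$ be finitely generated and amenable. Then $\|.\|_\lambda$ is computable on $\Z\Gamma$ if and only if $\Gamma$ has decidable word problem.
\end{theorem}

\begin{proof}
If $\|.\|_\lambda$ is computable, the word problem is solved as in the previous proof. Conversely, suppose it is decidable, and let $R$ be the set of all trivial words. By Hulanicki's theorem, amenability gives $\|.\|_\lambda=\|.\|_u$ \cite[Appendix G]{BHV}, so Corollary~\ref{corup} provides the upper bounds. Since $\bar a$ has real coefficients and $\Q\Gamma$ is dense in the real $\ell^2$-space of $\Gamma$, we have
$$
\|\bar a\|_\lambda=\sup\left\{\|\bar a\bar b\|_2/\|\bar b\|_2\;\middle|\;b\in\Z F_A,\ \bar b\ne0\right\}.
$$
The word problem lets us compute the integers $\|\bar a\bar b\|_2^2$ and $\|\bar b\|_2^2$. We can therefore list the rational numbers in $[0,\|\bar a\|_\lambda)$, and these provide the lower bounds.
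\end{proof}

\section{Groups that are not RFD}\label{secend}

The algorithms of Section~\ref{secuniv} are uniform in the finite presentation and make no use of RFD. For every finitely presented group they produce intervals $[p_n,q_n]$ that shrink to $[\|\bar a\|_f,\|\bar a\|_u]$. In general this gap cannot be closed by any algorithm. Answering a question of \cite{FNT}, Goldbring and Sinclair \cite{GS} showed that the norm of the universal $C^*$-algebra of $F_2\times F_2$ is not computable, although this group is residually finite. The corresponding question of \cite{FNT} for $SL_3(\Z)$ is listed as open in \cite{Gol}.

\end{document}
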